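\documentclass[aps,pra,nofootinbib,onecolumn]{revtex4-2}
\usepackage{amsmath,amsthm,amssymb,bbm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\Id}{\mathbbm{1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\epsilon}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\dn}[1]{\|#1\|_\diamond}

\begin{document}

\title{Sound and optimal certification of diamond norm thresholds with gate set tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fault tolerance thresholds for general noise are stated in the diamond norm. Gate set tomography (GST) has been used to place qubit operations below such a threshold, but the argument relied on asymptotic error bars and on a gauge chosen to make the errors small. Here we give a finite-sample certificate for the physical gates. It assumes only a known dimension $d$ and Markovian operations, tolerates constant preparation and measurement errors, and covers every universal gate set and every generating set of the qubit Clifford groups. For a fixed target, we prove that GST reaches accuracy $\eta$ with $\Theta(1/\eta+\gamma/\eta^2)$ gate applications, where $\gamma$ bounds the decoherence per gate, and that no protocol does better. We also prove that a gauge choice can understate the diamond norm error by at most a factor of $d$, to leading order, and that this factor is sharp. For the standard single-qubit gate set, error at most $\eps_1$ can be separated from error above $\eps_2$ if and only if $\eps_2>2\eps_1$, up to second-order terms, and the optimal cost is $\Theta(\eps_2/(\eps_2-2\eps_1)^2)$.
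\end{abstract}

\maketitle

\section{Introduction}

Quantum error correction protects a computation when each physical operation is close enough to its target. For general noise, the relevant distance is the diamond norm \cite{AharonovBenOr,AliferisPreskill}. Checking this condition is difficult because a processor has no ideal components. Its gates must be tested with its own states and measurements, which are often noisier than the gates.

Gate set tomography (GST) deals with this by fitting all operations together \cite{Merkel,LGST,Nielsen}. Blume-Kohout \emph{et al.}\ \cite{BK} applied it to a trapped-ion qubit and reported diamond norm errors near $1.6\times10^{-4}$, below a threshold of $6.7\times10^{-4}$. Even for a perfectly Markovian qubit, their argument leaves two gaps. The first is statistical. The error bars use a quadratic approximation to the log-likelihood, and the Heisenberg scaling of the accuracy is supported by linearization and simulation. The second concerns the gauge. Data determine a gate set only up to a similarity transformation, which changes the diamond norm \cite{Proctor,Lin}. GST reports the representative nearest the target, and the device may be a different one.

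Later work has given rigorous guarantees in other settings. Optimal diamond norm tests are known when the surrounding operations are ideal \cite{CWZ} or the noise is depolarizing \cite{GJD}. Sound tests without trusted components are known for fidelities \cite{Noller1,Noller2,Miklin}. To our knowledge, no earlier protocol certifies the diamond norm errors of a fully untrusted gate set at optimal cost.

We close both gaps and obtain such a protocol. We determine the optimal accuracy of GST, find the largest factor by which the gauge can hide error, and combine the two into a threshold test. The results are theoretical, and we report no new data. They do apply to the published numbers of Ref.~\cite{BK}, whose conclusion they extend from one gauge to every physical realization.

\section{Results}

\subsection{Gate sets and their errors}

As in Ref.~\cite{BK}, we assume that the device has a known dimension $d\ge2$ and that its operations are stationary and Markovian. A \emph{gate set} $\cG=(\rho,\{G_a\},E)$ consists of a Hermitian unit-trace matrix $\rho$, finitely many trace-preserving (TP) linear maps $G_a$ on Hermitian matrices, and a Hermitian matrix $E$. It is \emph{physical} if $\rho\ge0$, $0\le E\le I$, and every $G_a$ is completely positive (CP). Devices are always physical, but estimates need not be. A sequence $w=a_1\cdots a_n$ implements $G_w=G_{a_1}\cdots G_{a_n}$ and gives the outcome $E$ with probability $\Tr[EG_w(\rho)]$. Any other outcomes are merged into $I-E$.

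The \emph{target} is $(\rho^\circ,\{U_a\},E^\circ)$, where $\rho^\circ$ and $E^\circ$ are rank-one projectors and $U_a(\rho)=u_a\rho u_a^\dagger$ is unitary. We require the closed group $\Gamma$ generated by the $U_a$ to be a unitary 3-design. Every universal gate set qualifies, and so does every generating set of the $n$-qubit Clifford group \cite{Webb,Zhu}. One example is the target of Ref.~\cite{BK}, which we call the \emph{standard qubit target}. It has $\rho^\circ=\ket0\bra0$, $E^\circ=\ket1\bra1$, an idle gate, and $\pi/2$ rotations $X$ and $Y$.

The target is fixed throughout. The positive constants $c$ and $C$, and those implied by $O$, $\Omega$ and $\Theta$, depend only on it. A gate set is \emph{$\beta$-close} if each component is within $\beta$ of its target. For this purpose we use the Hilbert--Schmidt norm for state preparation and measurement (SPAM), and the induced operator norm $\|\cdot\|$ for gates.

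A \emph{gauge transformation} is an invertible TP map $M$, acting as
\begin{equation}
(\rho,\{G_a\},E)\mapsto(M\rho,\{MG_aM^{-1}\},(M^{-1})^{\mathsf T}E).
\end{equation}
It preserves all probabilities. We call it a \emph{change of frame} if it is conjugation by a unitary or antiunitary operator. A change of frame only relabels the pure states, whereas other gauge transformations can alter the noise. We therefore define the error of a device by
\begin{equation}
D(\cG)=\min_{\text{frames }W}\ \max_a\dn{WG_aW^{-1}-U_a},
\end{equation}
with one frame shared by all gates. As in Ref.~\cite{BK}, the diamond norm carries no factor of $1/2$. The \emph{decoherence} of a device is
\begin{equation}
\gamma(\cG)=\max_a\ \min_{V\text{ unitary}}\dn{G_a-V}\le D(\cG).
\end{equation}

\subsection{The accuracy of GST}

The experiment has the usual GST form. We fix preparation fiducials $f_i$, measurement fiducials $\bar f_j$, and a finite set $\cW$ of germs, all depending only on the target (see Methods). We then choose a maximum power $L=2^J$, a resolution $\kappa$, and a failure probability $\delta\le1/4$.

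Level $t\in\{0,\dots,J\}$ consists of the sequences $\bar f_jw^\ell f_i$ with $w\in\cW$ and $\ell=2^t$. Level $0$ also contains the sequences $\bar f_jf_i$. With $n_0$ the number of sequences in level $0$, each sequence in level $t$ is run
\begin{equation}\label{eq:shots}
N_t=\left\lceil 2\kappa^{-2}\ln\!\big(2^{J-t+2}n_0/\delta\big)\right\rceil
\end{equation}
times. No step is adaptive. A gate set \emph{fits} the data if all its probabilities are within $\kappa/2$ of the observed frequencies. Let $\cR$ be the set of physical gate sets that fit.

\begin{theorem}\label{thm:est}
There are constants $c,C$ such that the following hold for $\kappa\le c$.
\begin{enumerate}
\item[(a)] The experiment uses at most $CL\kappa^{-2}\ln(1/\delta)$ gates. Every device $\cG$ lies in $\cR$ with probability at least $1-\delta$.
\item[(b)] Suppose that $\cG\in\cR$ is $c$-close in some frame and that $L\gamma(\cG)\le c$. Then every gate set $\cG'$ that fits, physical or not, has a gauge in which its SPAM is within $C\kappa$ of that of $\cG$ and
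\begin{equation}\label{eq:acc}
\max_a\dn{G_a'-G_a}\le C\kappa/L .
\end{equation}
\item[(c)] Let $\eta>0$ and $\bar\gamma\ge0$ be small enough, and consider the devices that are $c$-close in some frame and have $\gamma\le\bar\gamma$. Their gates can be estimated to diamond norm accuracy $\eta$, up to gauge and with probability $1-\delta$, using
\begin{equation}\label{eq:cost}
O\!\left(\Big(\frac1\eta+\frac{\bar\gamma}{\eta^2}\Big)\ln\frac1\delta\right)
\end{equation}
gates. Any protocol that does so needs $\Omega(1/\eta+\bar\gamma/\eta^2)$ gates, even with adaptivity and ideal ancillas and control.
\end{enumerate}
\end{theorem}

Since $\kappa\propto N_J^{-1/2}$, Eq.~\eqref{eq:acc} is the $1/(L\sqrt N)$ law proposed in Ref.~\cite{BK}. It holds for every fit, so there are no distant solutions that also explain the data. The usable length $L$ is limited by decoherence alone. Coherent errors may be far larger than $1/L$.

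\subsection{How much error the gauge can hide}

Theorem~\ref{thm:est} locates the gauge orbit of the device. The next result bounds the error of every physical point on that orbit.

\begin{theorem}\label{thm:gauge}
Let a physical gate set $\cG$ be gauge equivalent to a gate set $\hat\cG$, which need not be physical. Put $\eps_a=\dn{\hat G_a-U_a}$ and $\eps=\max_a\eps_a$.
\begin{enumerate}
\item[(a)] There are constants $c,C$ such that, if $\hat\cG$ is $c$-close, then in one frame
\begin{equation}\label{eq:gauge}
\dn{G_a-U_a}\le d\,\eps_a+C\eps^2\qquad\text{for all }a.
\end{equation}
\item[(b)] For the standard qubit target and $\eps\le10^{-3}$, Eq.~\eqref{eq:gauge} holds with $C=340$ and with no condition on SPAM.
\item[(c)] For the standard qubit target and all small $p$, there are gauge equivalent physical gate sets with SPAM errors $O(p)$ such that $D(\cG^0)\le p+p^2$ and $D(\cG^1)\ge2p$. In any dimension, no factor smaller than $d$ makes Eq.~\eqref{eq:gauge} valid for all targets.
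\end{enumerate}
\end{theorem}

The qubit example uses ordinary noise. The rotations of $\cG^1$ suffer amplitude damping along suitable axes. Translating the Bloch ball turns this into unital noise with half the diamond norm, and no sequence can tell the two devices apart.

\subsection{Certifying a threshold}

These results suggest reporting the worst physical fit,
\begin{equation}
D^+=\sup_{\cG'\in\cR}D(\cG'),
\end{equation}
with $D^+=2$ if $\cR$ is empty. By Theorem~\ref{thm:est}(a), $D(\cG)\le D^+$ with probability at least $1-\delta$. This part of the guarantee uses only Hoeffding's inequality. It holds for every $\kappa$ and $L$, and for every device, however far from the target. What needs proof is that $D^+$ is small for a good device.

Fix a sufficiently small constant $s_0>0$. An \emph{$(\eps_1,\eps_2)$-test} runs sequences on the device, possibly adaptively, and meets each of two requirements with probability at least $1-\delta$:
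\begin{enumerate}
\item It accepts if, in some frame, the diamond norm errors are at most $\eps_1$ and the SPAM errors are at most $s_0$.
\item It rejects if $D(\cG)>\eps_2$, whatever the SPAM.
\end{enumerate}
The allowance $s_0$ does not shrink with $\eps_1$ or $\eps_2$.

\begin{theorem}\label{thm:test}
There is a constant $C\ge1$ such that the following hold for small enough $\eps_2>0$. Let $\eps_1\ge0$ and $g=\eps_2-d\eps_1$.
\begin{enumerate}
\item[(a)] If $g\ge C\eps_2^2$, then for suitable $L$ and $\kappa$ the rule ``accept when $D^+\le\eps_2$'' is an $(\eps_1,\eps_2)$-test using
\begin{equation}\label{eq:test}
O\!\left(\frac{\eps_2}{g^2}\ln\frac1\delta\right)
\end{equation}
gates.
\item[(b)] For every target, a test needs $\Omega(\eps_2^{-1}\ln(1/\delta))$ gates. Thus Eq.~\eqref{eq:test} is optimal when $\eps_2\ge2d\eps_1$.
\item[(c)] For the standard qubit target, Eq.~\eqref{eq:test} is optimal for all $g\ge C\eps_2^2$. If $g\le-4\eps_2^2$, no test exists at any cost.
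\end{enumerate}
\end{theorem}

\subsection{Application to the trapped-ion demonstration}

Ref.~\cite{BK} reports errors of $(1.58\pm0.15)$, $(1.39\pm0.22)$ and $(1.62\pm0.27)$ in units of $10^{-4}$, in an optimized gauge. Suppose that its Markovian model and these intervals are correct. Theorem~\ref{thm:gauge}(b) then gives, for every physical realization of the device,
\begin{equation}
D(\cG)\le2(1.89\times10^{-4})+340(1.89\times10^{-4})^2<4.0\times10^{-4}.
\end{equation}
So the comparison with $6.7\times10^{-4}$ survives the gauge freedom. The further comparison in Ref.~\cite{BK} with an older threshold of $1.94\times10^{-4}$ does not follow from the reported norms alone. By Theorem~\ref{thm:gauge}(c), an apparent error of about $1.3\times10^{-4}$ can conceal a true error of $2.6\times10^{-4}$. We have not examined whether the full process matrices exclude this.

\subsection{Comparison to other certification methods}

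Chen, Wang and Zhang \cite{CWZ} distinguish a perfect gate from one with error $\eps$ using an optimal $\Theta(d/\eps)$ queries. Their test uses an ideal inverse gate, an ideal entangled state and an ideal measurement. Theorem~\ref{thm:test} has the same dependence on $\eps$ with none of these resources, although we do not optimize the dependence on $d$. Ghosh, Jackson and Datta \cite{GJD} obtain the tolerant rate $\Theta(\eps_2/(\eps_2-\eps_1)^2)$ for depolarizing noise. For the standard qubit target, Theorem~\ref{thm:test} shows that arbitrary noise and untrusted operations change this rate exactly by replacing $\eps_1$ with $2\eps_1$.

N\"oller \emph{et al.}\ \cite{Noller1,Noller2} introduced sound tests under the same dimension assumption as ours. They treat particular gate sets and bound an infidelity that includes SPAM error. Miklin \emph{et al.}\ \cite{Miklin} remove the sensitivity to SPAM for a single $\pi/2$ gate, certifying its rotation eigenvalue and fidelity. Our certificate bounds the diamond norm of all gates in a common frame, which includes the errors in their relative axes. Their tests are simpler to run and analyze.

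Heisenberg scaling has been proved for the coherent parameters of single-qubit gates by robust phase estimation \cite{KLY}, and for unitary channels with ideal control \cite{HKOT}. Theorem~\ref{thm:est} covers all gate parameters, including non-unital ones. Recent theories identify which error parameters are gauge invariant to first order \cite{FOGI}, or learnable with ideal single-qubit Clifford gates \cite{XLC}. Theorem~\ref{thm:gauge} adds the constraint of complete positivity, which bounds the effect of the remaining parameters.

\section{Discussion}

For a Markovian device of known dimension, GST sequences give a sound certificate of diamond norm error at the optimal rate. The gauge costs a bounded factor. For the standard qubit gates, doubling a gauge-optimized error gives a valid bound to leading order, and no smaller multiplier works in general.

Three limitations remain. First, apart from Theorem~\ref{thm:gauge}(b), we have not evaluated the constants, and the size of the allowed neighborhood comes partly from a compactness argument. This affects the predicted cost but not the validity of $D^+$. Second, computing $D^+$ is a nonconvex problem, and we bound only the number of gate applications. Third, the model assumptions matter. Ref.~\cite{BK} itself describes a non-Markovian model, with rotation errors alternating between $\pm1.25\times10^{-2}$, that is consistent with its data. Our results do not cover such models, or leakage. Extending the certificate to a bounded hidden memory is a natural next problem.

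\section{Methods}

We use two standard consequences of the design property. The group $\Gamma$ acts irreducibly on the complex traceless matrices. Also, a $\Gamma$-invariant polynomial of degree at most three in a matrix is invariant under every unitary conjugation. A TP map preserves the traceless subspace, and we write $O_a$ for the restriction of $U_a$ to it. The space of superoperators with traceless range is denoted $\fT$. Superoperators are extended to complex matrices when needed, and carry the Frobenius inner product. Since $d$ is fixed, all norms are equivalent.

\subsection{Fiducials and linear inversion}

A closed subsemigroup of a compact group is a group, so the $U_w$ are dense in $\Gamma$. The span of the $\Gamma$-orbit of a rank-one projector contains its average $I/d$, and by irreducibility all traceless Hermitian matrices. We can therefore choose $d^2$ sequences $f_i$ and $d^2$ sequences $\bar f_j$, each list containing the empty sequence, such that $\{U_{f_i}\rho^\circ\}$ and $\{U_{\bar f_j}^{\mathsf T}E^\circ\}$ are bases.

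For any gate set, let $B$ have columns $G_{f_i}\rho$ and let $A$ have rows $G_{\bar f_j}^{\mathsf T}E$. As in linear GST \cite{LGST}, the probabilities of the sequences $\bar f_jwf_i$ form the matrix
\begin{equation}
\mathsf P(w)=AG_wB.
\end{equation}
Near the target, $A$ and $B$ have bounded inverses.

The next lemma shows that short sequences locate a physical device roughly. Related identifiability statements appear in Refs.~\cite{Brieger,HFP,Noller2}.

\begin{lemma}\label{lem:rigid}
For each $\beta>0$ there is $\beta'>0$ with the following property. If a physical gate set has $\mathsf P(\emptyset)$ and all $\mathsf P(a)$ within $\beta'$ of their target values, then it is $\beta$-close in some frame.
\end{lemma}

\begin{proof}
Physical gate sets form a compact set, so it suffices to show that exact agreement forces a change of frame. Under exact agreement, $M=B(B^\circ)^{-1}=A^{-1}A^\circ$ carries the target to $\cG$. It is TP because the columns of $B$ and $B^\circ$ have unit trace.

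For each $U\in\Gamma$, both $MUM^{-1}$ and its inverse are channels, so $MUM^{-1}$ is a unitary channel. The common fixed space of these maps is spanned by $M(I)$ and contains $I$. Hence $M(I)=I$. Let $m$ be the traceless block of $M$. Each $mO_am^{-1}$ is orthogonal, so $m^{\mathsf T}m$ commutes with every $O_a$ and equals $s^2\Id$ for some $s>0$. The matrices $\rho$ and $E$ are positive with unit trace, and
\begin{equation}
\Tr\rho^2=\tfrac1d+s^2(1-\tfrac1d),\qquad \Tr E^2=\tfrac1d+s^{-2}(1-\tfrac1d).
\end{equation}
Both are at most one, so $s=1$. Thus $M$ is orthogonal and $\rho$ is pure.

The cubic $\psi\mapsto\Tr[M(\psi)^3]$ is $\Gamma$-invariant, so it is constant on pure states, with value $\Tr\rho^3=1$. For pure $\psi$ we thus have $\Tr[M(\psi)^2]=\Tr[M(\psi)^3]=1$, which forces $M(\psi)$ to be a rank-one projector \cite{JonesLinden}. So $M$ preserves pure states and their overlaps. By Wigner's theorem it is a change of frame.
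\end{proof}

\subsection{Selecting germs}

For a perturbation $\Delta=(\Delta_a)$ with $\Delta_a\in\fT$, let $\partial_w\Delta$ be the derivative at $t=0$ of the product of the $U_a+t\Delta_a$ along $w$. The gauge directions form the subspace
\begin{equation}
\fB=\{([X,U_a])_a:X\in\fT\}.
\end{equation}
To each sequence we attach two linear functionals,
\begin{equation}
\Lambda_w(\Delta)=\Big(\Tr\partial_w\Delta,\ \ \Tr\big[u_w\,(\partial_w\Delta)(I)\big]\Big).
\end{equation}
The first trace is that of a superoperator, and the second is that of a $d\times d$ matrix.

\begin{lemma}\label{lem:germs}
The common kernel of the $\Lambda_w$, over all sequences $w$, is $\fB$.
\end{lemma}

\begin{proof}
For a gauge direction, $\partial_w\Delta=[X,U_w]$, and both functionals vanish.

For the converse we use an infinitesimal form of the classical fact that traces of words determine an irreducible tuple of matrices \cite{Procesi}. Suppose that matrices $T_a$ generate a full complex matrix algebra, and that a perturbation $\dot T_a$ satisfies $\Tr\dot T_w=0$ for all $w$. Extend $T_w$ and $\dot T_w$ linearly to noncommutative polynomials $q$. If $T_q=0$, then $0=\Tr\dot T_{qw}=\Tr(\dot T_qT_w)$ for all $w$, so $\dot T_q=0$. Hence $T_q\mapsto\dot T_q$ is a well-defined derivation of the matrix algebra. Such derivations are inner, so $\dot T_a=[X,T_a]$ for a single $X$.

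Now let all $\Lambda_w(\Delta)$ vanish. By Burnside's theorem the $O_a$ generate a full matrix algebra. The first functional then shows that the traceless block of $\Delta_a$ is $[X,O_a]$, and we may take $X$ real. Subtracting this gauge direction leaves $\Delta_a(\rho)=\Tr(\rho)\tau_a/d$, with $\tau_a$ Hermitian and traceless.

The matrices $\tau_w=(\partial_w\Delta)(I)$ obey $\tau_{ww'}=\tau_w+u_w\tau_{w'}u_w^\dagger$. So the perturbation $\dot u_a=\tau_au_a$ gives $\dot u_w=\tau_wu_w$, and the second functional says that $\Tr\dot u_w=0$. The $u_a$ act irreducibly on $\mathbb C^d$, so the same fact gives $\tau_a=Y-u_aYu_a^\dagger$ for some $Y$. We may replace $Y$ by its traceless Hermitian part. Then $\Delta_a=[X',U_a]$ with $X'(\rho)=\Tr(\rho)Y/d$.
\end{proof}

To build $\cW$, start with the single gates and add sequences that shrink the common kernel until it equals $\fB$. This takes finitely many additions. The result satisfies
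\begin{equation}\label{eq:complete}
\max_a\|\Delta_a\|\le C\max_{w\in\cW}|\Lambda_w(\Delta)|\qquad\text{for all }\Delta\perp\fB.
\end{equation}
This is a stable version of the amplificational completeness of Ref.~\cite{BK}. That condition uses the whole commutant of $U_w$, which can shrink when a coherent error splits a degeneracy. Our two functionals come from elements of the commutant that vary continuously with the gates.

\subsection{Analysis of long sequences}

Here we prove Theorem~\ref{thm:est}(b). Work in a frame where $\cG$ is $\beta$-close, with $\beta\le c$. Both $\cG$ and $\cG'$ fit the data, so $\mathsf P'(w^\ell)=\mathsf P(w^\ell)+O(\kappa)$ for $w\in\cW$ and $\ell=0,1,2,4,\dots,L$.

\emph{Aligning the gauges.} The matrix $\mathsf P'(\emptyset)$ is invertible, so $B'$ is too. Apply the gauge transformation $BB'^{-1}$ to $\cG'$. Then $B'=B$, $A'=\mathsf P'(\emptyset)B^{-1}=A+O(\kappa)$, and $G_a'=A'^{-1}\mathsf P'(a)B^{-1}=G_a+O(\kappa)$.

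Next let $\Pi$ be the orthogonal projection onto $\fB$. Let $X$ range over a complement in $\fT$ of the kernel of $X\mapsto([X,U_a])_a$. The map
\begin{equation}
X\mapsto\Pi\big((\Id+X)G_a'(\Id+X)^{-1}-G_a\big)_a
\end{equation}
has value $O(\kappa)$ at zero. Its derivative there is within $O(\beta+\kappa)$ of a fixed isomorphism onto $\fB$, and its second derivatives are bounded near zero. By the inverse function theorem it vanishes at some $X=O(\kappa)$. Apply $\Id+X$ to $\cG'$.

Now $\Delta_a=G_a'-G_a$ satisfies $\Delta\perp\fB$ and $x:=\max_a\|\Delta_a\|=O(\kappa)$. The matrices $A'$ and $B'$, which contain $E'$ and $\rho'$, are within $O(\kappa)$ of $A$ and $B$. The entries of $\mathsf P(w^\ell)$ are probabilities, so uniformly in $\ell$,
\begin{equation}\label{eq:powers}
(G_w')^\ell=A'^{-1}\mathsf P'(w^\ell)B'^{-1}=G_w^\ell+O(\kappa).
\end{equation}

\emph{Amplification.} Let $V_a(\rho)=v_a\rho v_a^\dagger$ be a unitary channel nearest to $G_a$. Then $\|G_a-V_a\|=O(\gamma)$, and we can choose phases so that $v_a=u_a+O(\beta)$. Suppose that $\ell(\gamma+x)\le1$. Since $V_w$ is orthogonal, both $G_w^s$ and $(G_w')^s$ equal $V_w^s+O(\ell(\gamma+x))$ for all $s\le\ell$. Telescoping gives
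\begin{align}
(G_w')^\ell-G_w^\ell&=\sum_{s=0}^{\ell-1}(G_w')^s(G_w'-G_w)G_w^{\ell-1-s}\nonumber\\
&=\sum_{s=0}^{\ell-1}V_w^s(G_w'-G_w)V_w^{\ell-1-s}+O\big(\ell^2(\gamma+x)x\big).
\end{align}
Let $Z$ be either $\Id$ or the map $\rho\mapsto\Tr(v_w\rho)I$. Both commute with $V_w$. Multiply by $ZV_w^{1-\ell}$, take the trace, and use Eq.~\eqref{eq:powers}. This gives
\begin{equation}
\Tr[Z(G_w'-G_w)]=O\big(\kappa/\ell+\ell(\gamma+x)x\big).
\end{equation}
Also $G_w'-G_w=\partial_w\Delta+O((\beta+x)x)$ and $v_w=u_w+O(\beta)$. The two traces therefore equal $\Lambda_w(\Delta)$ up to $O((\beta+x)x)$. By Eq.~\eqref{eq:complete}, there is a constant $C_1\ge1$ with
\begin{equation}\label{eq:boot}
x\le C_1\big[\kappa/\ell+(\ell\gamma+\ell x+\beta)x\big].
\end{equation}

\emph{Choosing the length.} Put $b=1/(8C_1)$. Take $c$ so small that $\beta$, $L\gamma$ and $x$ are at most $b$, and $\kappa\le b/(4C_1)$. Let $\ell\le L$ be the largest power of two with $\ell x\le b$. Then Eq.~\eqref{eq:boot} applies and gives $x\le C_1\kappa/\ell+3x/8$. Hence $\ell x\le2C_1\kappa\le b/2$. If $\ell<L$, then $2\ell$ would also qualify. So $\ell=L$ and $x\le2C_1\kappa/L$. \qed

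\subsection{Bounding the diamond norm}

Let $\sigma_0=I,\sigma_1,\dots,\sigma_{d^2-1}$ be Hermitian with $\Tr\sigma_j\sigma_k=d\delta_{jk}$. Any $\cL\in\fT$ has an expansion $\cL(\rho)=\sum_{jk}\chi_{jk}\sigma_j\rho\sigma_k$ with $\chi$ Hermitian. Put $r=-\chi_{00}$, and write $\sum_{j\ge1}\chi_{j0}\sigma_j=K-iH$ with $K$ and $H$ Hermitian. Let $\Phi$ be the part of $\cL$ with $j,k\ge1$, and put $Q=\Phi^\dagger(I)$. The condition $\cL\in\fT$ reads $2K+Q=rI$, so
\begin{equation}\label{eq:lind}
\cL(\rho)=-i[H,\rho]-\tfrac12\{Q,\rho\}+\Phi(\rho),\qquad\Tr Q=dr.
\end{equation}
Define
\begin{equation}
\mu(\cL)=2\sqrt{r^2+h^2},\qquad h^2=\Tr(H^2)/d.
\end{equation}

Let $\mathfrak h$ be the space of maps $-i[H,\cdot]$, and put $\mathfrak a=\mathbb R\Id\oplus\mathfrak h$, both regarded as acting on traceless matrices. The maps $\rho\mapsto\sigma_j\rho\sigma_k$ are mutually orthogonal, and commutators are orthogonal to anticommutators. So $r=-\Tr\cL/d^2$, and $-i[H,\cdot]$ is the projection of $\cL$ onto $\mathfrak h$. It follows that $\mu$ is a seminorm that depends only on the traceless block of $\cL$, and vanishes when that block is in $\mathfrak a^\perp$.

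The split into $r$ and $H$ is that of the error generator formalism \cite{Taxonomy}. Related bounds in terms of infidelity and unitarity appear in Refs.~\cite{Wallman,Kueng}. We need the following constants.

\begin{lemma}\label{lem:mu}
Every $\cL\in\fT$ satisfies $\mu(\cL)\le\dn\cL$. If $\Id+\cL$ is CP, then also $\dn\cL\le d\,\mu(\cL)$.
\end{lemma}

\begin{proof}
Let $\ket\omega$ be the normalized maximally entangled state, and let $\Sigma=(\cL\otimes\Id)(\ket\omega\bra\omega)$. Put $\ket\phi=h^{-1}(H\otimes I)\ket\omega$, a unit vector orthogonal to $\ket\omega$. Then $\Tr\Sigma=0$, $\bra\omega\Sigma\ket\omega=-r$, and $\operatorname{Im}\bra\phi\Sigma\ket\omega=-h$. The observable
\begin{equation}
\cos\alpha\,\big(I-2\ket\omega\bra\omega\big)+i\sin\alpha\,\big(\ket\omega\bra\phi-\ket\phi\bra\omega\big)
\end{equation}
has operator norm one, and its trace against $\Sigma$ is $2r\cos\alpha+2h\sin\alpha$. Maximizing over $\alpha$ gives the lower bound. If $h=0$, omit the second term.

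If $\Id+\cL$ is CP, then so is $\Phi$. Hence $0\le Q\le qI$ with $q=dr$. Let $s$ be the difference between the extreme eigenvalues of $H$, so that $s^2\le2\Tr H^2\le d^2h^2$. Shift $H$ by a scalar to obtain $H_0$ with spectrum in $[-s/2,s/2]$.

The diamond norm of a Hermiticity-preserving map is attained on a pure state $\ket\psi$ of the system and an ancilla \cite{Watrous}. With $\ket v=(Q+2iH_0)\ket\psi$, Eq.~\eqref{eq:lind} shows that the output is a positive operator minus $\frac12(\ket v\bra\psi+\ket\psi\bra v)$. The output is traceless, so its trace norm is twice the trace of its negative part. This is at most the largest eigenvalue of $\ket v\bra\psi+\ket\psi\bra v$, which has at most one positive eigenvalue. Hence
\begin{equation}
\dn\cL\le\langle Q\rangle+\|v\|.
\end{equation}
Write $\langle Q\rangle=qz$ with $0\le z\le1$. Then $\langle Q^2\rangle\le q^2z$, and the variance of $Q$ is at most $q^2z(1-z)$. The Robertson uncertainty relation gives
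\begin{equation}
\|v\|^2=\langle Q^2\rangle+4\langle H_0^2\rangle+2i\langle[Q,H_0]\rangle\le q^2z+s^2+2qs\sqrt{z(1-z)}\le q^2+2s^2,
\end{equation}
where the last step uses $2qs\sqrt{z(1-z)}\le q^2(1-z)+s^2z$. Therefore
\begin{equation*}
\dn\cL\le q+\sqrt{q^2+2s^2}\le2\sqrt{q^2+s^2}\le d\,\mu(\cL).\qedhere
\end{equation*}
\end{proof}

\subsection{From an arbitrary gauge to a physical frame}

\emph{Proof of Theorem~\ref{thm:gauge}(a).} The gate sets $\cG$ and $\hat\cG$ have equal probabilities. By Lemma~\ref{lem:rigid}, taking $c$ small makes $\cG$ as close to the target as we wish in some frame. The gauge transformation $M=B\hat B^{-1}$ from $\hat\cG$ to $\cG$ is then as close to $\Id$ as we wish.

By the inverse function theorem, its traceless block factors as $m=e^te^Fe^Y$, with small $t\in\mathbb R$, $F\in\mathfrak h$ and $Y\in\mathfrak a^\perp$. The scalar cancels under conjugation, and a unitary change of frame removes $e^F$. The traceless blocks of the gates then satisfy $R_a=e^Y\hat R_ae^{-Y}$.

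Put $\Xi_a=R_aO_a^{-1}-\Id$, which is the traceless block of $G_aU_a^{-1}-\Id$. Define $\hat\Xi_a$ likewise, and let $y=\|Y\|$. Expanding the exponentials gives
\begin{equation}\label{eq:expand}
\begin{gathered}
\Xi_a=\hat\Xi_a+(Y-O_aYO_a^{-1})+\Upsilon_a,\\
\|\Upsilon_a\|\le(e^{2y}-1-2y)+\|\hat\Xi_a\|(e^{2y}-1).
\end{gathered}
\end{equation}
Conjugation by $O_a$ preserves $\mathfrak a^\perp$, so the middle term does not affect $\mu$. Applying the upper bound of Lemma~\ref{lem:mu} to $\cG$ and the lower bound to $\hat\cG$ yields
\begin{equation}\label{eq:key}
\dn{G_a-U_a}\le d\,\mu(\Xi_a)\le d\,\eps_a+d\,\mu(\Upsilon_a)=d\,\eps_a+O(y^2+y\eps).
\end{equation}

It remains to bound $y$. Only scalars commute with all the $O_a$, and $Y\perp\Id$. So $y\le C\max_a\|Y-O_aYO_a^{-1}\|$. By Eqs.~\eqref{eq:expand} and \eqref{eq:key}, the right side is $O(\eps+y^2+y\eps)$. Since $y$ is small, $y=O(\eps)$, and Eq.~\eqref{eq:gauge} follows. \qed

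\emph{Proof of Theorem~\ref{thm:gauge}(b).} For traceless Hermitian $2\times2$ matrices, the trace and Hilbert--Schmidt norms are proportional. Hence $\|\hat R_a-O_a\|\le\eps$ and $\|R_a\|\le1$. Write $m=\pm oS^{1/2}$ with $o\in SO(3)$ and $S>0$, and remove $o$ by a unitary change of frame. The bound $\|R_a\|\le1$ becomes $\hat R_a^{\mathsf T}S\hat R_a\le S$. This implies $O_a^{\mathsf T}SO_a\le S+2\eps\|S\|\Id$, and by iteration
\begin{equation}
O_w^{\mathsf T}SO_w\le S+2|w|\,\eps\|S\|\Id.
\end{equation}
Average over the twelve sequences $\{\emptyset,XX,YY,XXYY\}\cdot\{\emptyset,XY,XYXY\}$, whose mean length is $4$. The first factor removes the off-diagonal entries of $S$, and the second permutes the diagonal cyclically. So the left side averages to $\frac13\Tr(S)\Id$.

Scale $S$ so that its extreme eigenvalues are $1$ and $1+s$. We obtain $s/3\le8\eps(1+s)$, so $s\le25\eps$. Thus $S^{1/2}$ is a multiple of $e^Y$, with $Y$ symmetric and $y\le\frac14\ln(1+s)\le6.25\eps$.

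The matrix $Y-O_aYO_a^{-1}$ is symmetric and traceless, so it lies in $\mathfrak a^\perp$ and Eq.~\eqref{eq:key} applies. For $\eps\le10^{-3}$, Eq.~\eqref{eq:expand} gives $\|\Upsilon_a\|\le92\eps^2$. For a qubit block $\Upsilon$ we have $2|r|=\frac12|\Tr\Upsilon|$, and $2h$ is the norm of the antisymmetric part of $\Upsilon$. Hence $\mu(\Upsilon)\le\frac12\sqrt{13}\,\|\Upsilon\|$, and $2\mu(\Upsilon_a)\le92\sqrt{13}\,\eps^2\le340\eps^2$. \qed

\subsection{Confidence regions and their cost}

\emph{Proof of Theorem~\ref{thm:est}(a).} The schedule in Eq.~\eqref{eq:shots} is of the kind used in phase estimation \cite{Higgins,KLY}. By Hoeffding's inequality, a frequency in level $t$ misses its probability by more than $\kappa/2$ with probability at most $2e^{-N_t\kappa^2/2}\le2^{-(J-t+1)}\delta/n_0$. These probabilities sum to at most $\delta$. Sequences in level $t$ have length $O(2^t)$, so the number of gates is
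\begin{equation}
O\Big(\kappa^{-2}\sum_{t=0}^J2^t\big(J-t+\ln\tfrac1\delta\big)\Big)=O\big(L\kappa^{-2}\ln\tfrac1\delta\big).
\end{equation}

\emph{Upper bound in Theorem~\ref{thm:est}(c).} Fix a small constant $c'$, and let $L$ be the largest power of two with $L(\bar\gamma+\eta)\le c'$. Put $\kappa=\eta L/C$, with $C$ from Eq.~\eqref{eq:acc}. Then $L\bar\gamma$ and $C\kappa$ are at most $c'$. By part (b), any fit has accuracy $\eta$ when $\cG\in\cR$. Finally $L\kappa^{-2}=C^2/(\eta^2L)=O((\bar\gamma+\eta)/\eta^2)$.

\emph{Proof of Theorem~\ref{thm:test}(a).} Use these choices with $\bar\gamma=\eps_1$ and $\eta=g/(2d)$, so that Eq.~\eqref{eq:cost} gives Eq.~\eqref{eq:test}. Condition on $\cG\in\cR$. If $D(\cG)>\eps_2$, the test rejects.

Suppose instead that $\cG$ must be accepted. By Theorem~\ref{thm:est}(b), each $\cG'\in\cR$ is gauge equivalent to a gate set with gate errors at most $\eps_1+\eta\le\eps_2$ and SPAM errors at most $s_0+c'$. For small $s_0$, $c'$ and $\eps_2$, Theorem~\ref{thm:gauge}(a) applies to $\cG'$ and gives
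\begin{equation}
D(\cG')\le d\eps_1+g/2+O(\eps_2^2).
\end{equation}
This is at most $\eps_2$ when $g\ge C\eps_2^2$ with $C$ large enough, so the test accepts. \qed

\subsection{Indistinguishable devices}

Here we prove Theorem~\ref{thm:gauge}(c). We use the following observation. If a gate maps some pure state to a state with largest eigenvalue $1-p$, then its diamond distance from every unitary channel is at least $2p$.

\emph{The standard qubit target.} Let $\mathbf r$ denote a Bloch vector and $\mathbf z$ that of $\ket0$. Put $\lambda=\sqrt{1-p}$. For $a\in\{X,Y\}$, the vector $O_a\mathbf z$ is orthogonal to $\mathbf z$. Define
\begin{equation}
\mathbf n_a=\frac{\mathbf z-\lambda O_a\mathbf z}{\sqrt{1+\lambda^2}},\qquad
P_a=\lambda\Id+(\lambda^2-\lambda)\mathbf n_a\mathbf n_a^{\mathsf T},\qquad
b=\frac{p\sqrt{1+\lambda^2}}{1+\lambda^3}.
\end{equation}
Using $\mathbf n_a\cdot O_a\mathbf z=-\lambda/\sqrt{1+\lambda^2}$, we find
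\begin{equation}\label{eq:shift}
b\,(\mathbf z-P_aO_a\mathbf z)=p\,\mathbf n_a.
\end{equation}

The gate set $\cG^0$ has a perfect idle, rotations $\mathbf r\mapsto P_aO_a\mathbf r$, initial Bloch vector $(1-b)\mathbf z$, and outcome probability $\frac12[1-(1-b)r_z]$. The matrix $P_a$ has eigenvalues $\lambda,\lambda,\lambda^2$. It describes a Pauli channel in rotated axes, with error probability $q=1-(1+\lambda)^2/4$. Its diamond distance from the identity is
\begin{equation}\label{eq:q}
2q=1+p/2-\lambda\in[p,\,p+p^2].
\end{equation}

Let $\cG^1$ be the image of $\cG^0$ under the gauge transformation $\mathbf r\mapsto\mathbf r+b\mathbf z$. Its initial state is $\ket0$, and its outcome probability $\frac12[1-(1-b)(r_z-b)]$ lies in $[0,1]$. By Eq.~\eqref{eq:shift}, its rotations are $\mathbf r\mapsto P_aO_a\mathbf r+p\mathbf n_a$. Each is the ideal gate followed by amplitude damping toward $\mathbf n_a$, so $\cG^1$ is physical. The pure state $-O_a^{-1}\mathbf n_a$ is mapped to $-(1-2p)\mathbf n_a$. Hence $D(\cG^1)\ge2p$.

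\emph{General dimension.} Let $u_1$ be the cyclic shift, and define
\begin{equation}
\cA(\rho)=\ket0\bra1\rho\ket1\bra0-\tfrac12\{\ket1\bra1,\rho\},\qquad\cP(\rho)=\Tr(\rho)I/d-\rho.
\end{equation}
Let $\bar\cA$ be the average of $U_1^j\cA U_1^{-j}$ over $j=0,\dots,d-1$. Then $\Id+d\bar\cA$ is a channel, so $\dn{\bar\cA}\le2/d$. By telescoping, $\cA-\bar\cA=X-U_1XU_1^{-1}$ for some $X\in\fT$.

Fix $\xi>0$. The block $(\chi_{jk})_{j,k\ge1}$ of $\cP$ is positive definite. Choose the other target gates to form a universal set so near the identity that this block is also positive definite for each $\cL_a=\xi\cP+X-U_aXU_a^{-1}$. Put
\begin{equation}
G_1=(\Id+p\bar\cA+p\xi\cP)U_1,\qquad G_a=(\Id+p\xi\cP)U_a\quad(a\ne1),
\end{equation}
and depolarize the target SPAM with strength $\sqrt p$. The gate errors are at most $2p(1/d+\xi)$.

The gauge transformation $\Id+pX$ produces the gates $(\Id+p\cL_a+O(p^2))U_a$, where $\cL_1=\cA+\xi\cP$. In the $\chi$ matrix of each error map, the corner entry is $1-O(p)$ and the rest of the first row is $O(p)$. The remaining block is at least a positive multiple of $p$. By the Schur complement test these gates are CP for small $p$, and the SPAM also stays physical. The first gate maps $u_1^\dagger\ket1$ to a state with largest eigenvalue at most $1-p+O(p^2)$, so $D\ge2p-O(p^2)$. As $p\to0$, the ratio of the errors is at least $d/(1+d\xi)$, and $\xi$ is arbitrary. \qed

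\subsection{Lower bounds}

We use a classical simulation argument familiar from metrology \cite{DKG}. Suppose that two devices differ only in the probability, $q'$ or $q$, with which certain gates are followed by fixed error channels. The output of a protocol that uses at most $T$ gates is then a randomized function of $T$ independent coin flips. If it distinguishes the devices with error at most $\delta\le1/4$, data processing for relative entropy gives
\begin{equation}\label{eq:coin}
T\,\frac{(q-q')^2}{q(1-q)}\ \ge\ T\,\mathrm{KL}(q'\|q)\ \ge\ (1-2\delta)\ln\frac{1-\delta}{\delta}=\Omega\big(\ln\tfrac1\delta\big).
\end{equation}

\emph{Lower bound in Theorem~\ref{thm:est}(c).} An estimate of accuracy $\eta$ determines the gauge invariants $\det G_1$ and $\Tr G_w$, for any fixed $w$, to within $O(\eta)$.

Replace $u_1$ by $e^{-it\pi_1}u_1$, where $\pi_1$ projects onto an eigenvector of $u_1$. The resulting tangent $\Delta_1$ is nonzero and commutes with $U_1$, so it is orthogonal to every $[X,U_1]$. It also annihilates $I$, so the second component of every $\Lambda_w$ vanishes. By Lemma~\ref{lem:germs}, some $\Tr G_w$ has nonzero derivative in $t$. The protocol must therefore distinguish $t=0$ from $t=C'\eta$, for a suitable constant $C'$. Each gate application increases the trace distance between the two cases by $O(\eta)$, so $T=\Omega(1/\eta)$.

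Next take $G_1=(\Id+q\cP)U_1$, for which $\det G_1=(1-q)^{d^2-1}$ and $\gamma\le2q$. If $C'\eta\le\bar\gamma/4$, the protocol must distinguish $q=\bar\gamma/2$ from $q'=q-C'\eta$. Equation~\eqref{eq:coin} gives $T=\Omega(\bar\gamma/\eta^2)$. Otherwise $\bar\gamma/\eta^2=O(1/\eta)$, and the first bound suffices. \qed

\emph{Proof of Theorem~\ref{thm:test}(b).} In the last family, $q'=0$ must be accepted. The value $q=2\eps_2$ must be rejected, because $D\ge2q(1-1/d)>\eps_2$. Now apply Eq.~\eqref{eq:coin}. \qed

\emph{Proof of Theorem~\ref{thm:test}(c).} Take the qubit pair $\cG^0,\cG^1$ with $p=\eps_2/2+\eps_2^2$. A test must reject $\cG^1$ with probability at least $1-\delta$. The two devices give the same statistics, so it does the same for $\cG^0$. For small $\eps_2$, the SPAM errors of $\cG^0$ are below $s_0$. By Eq.~\eqref{eq:q},
\begin{equation}
\eps_2/2\le2q\le\eps_2/2+2\eps_2^2=\eps_1+g/2+2\eps_2^2.
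\end{equation}
If $g\le-4\eps_2^2$, then $2q\le\eps_1$. The test must then also accept $\cG^0$, which is impossible.

If $g\ge\eps_2^2$, lower the Pauli error probability in $\cG^0$ from $q$ to $q'=\eps_1/2$, keeping the SPAM, the axes and the relative weights of the errors. The new device must be accepted. Since $0<q-q'\le5g/4$ and $\eps_2/4\le q\le1/2$, Eq.~\eqref{eq:coin} gives $T=\Omega(\eps_2g^{-2}\ln(1/\delta))$. \qed

\end{document}
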